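\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Gs}{G^\star}
\begin{document}
\title{Independent sets in triangle-free planar graphs without long Thomas-Walls tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Venters proved that an $n$-vertex plane triangle-free graph without a clean Thomas-Walls $k$-tube has an independent set of size at least $(1+\gamma_k)n/3$ for some $\gamma_k>0$. We determine the best possible value of $1/\gamma_k$ up to an additive constant: it is $9k+O(1)$. This follows from an exact result. A plane triangle-free graph with independence number $(n+a)/3$ has at most $3a-2$ maximal clean tubes of length at least five, and this bound is attained for every $a\ge1$. The main tool is a new lower bound on the independence number of a planar graph in terms of its number of triangles.
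\end{abstract}

How large can a triangle-free planar graph be if its independence number exceeds a third of its order only by a little? Let $|G|$ be the number of vertices of a graph $G$, let $\alpha(G)$ be its independence number, and call
$$a(G)=3\alpha(G)-|G|$$
the \emph{excess} of $G$. Triangle-free planar graphs have non-negative excess by Gr\"otzsch's theorem~\cite{grotzsch}. Steinberg and Tovey~\cite{st} proved that the excess is positive, and that it equals one for infinitely many graphs. Dvo\v{r}\'ak et al.~\cite{dmmp} found all graphs of excess one. Dvo\v{r}\'ak and Mnich~\cite{dm} showed that the excess is linear in $|G|$ when there are no separating $4$-cycles.

The obstruction to a linear excess comes from the following graphs, which originate in the work of Thomas and Walls~\cite{tw}. The \emph{reduced Thomas-Walls graph} $T'_1$ is a $4$-cycle, and its two pairs of opposite vertices are its \emph{interface pairs}. To obtain $T'_{k+1}$ from $T'_k$, take an interface pair $\{x,x'\}$ and add a path $wzw'$ on new vertices together with the edges $xw$, $xw'$ and $x'z$. The pair $\{w,w'\}$ then replaces $\{x,x'\}$ as an interface pair. The graph $T'_k$ has $3k+1$ vertices and exactly $k$ cycles of length four, which we call its \emph{rings}. In a drawing of $T'_k$, the first and the last ring bound faces, and there are two $5$-faces between any two consecutive rings.

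A \emph{clean (Thomas-Walls) $k$-tube} in a plane graph $G$ is a subgraph isomorphic to $T'_k$ whose $5$-faces are also faces of $G$. We call $k$ its \emph{length}. Let $\gamma_k$ be the largest real number such that
$$\alpha(G)\ge\frac{(1+\gamma_k)|G|}{3}$$
for all plane triangle-free graphs $G$ without a clean $k$-tube.

\begin{theorem}[Dvo\v{r}\'ak and Venters~\cite{dv}]\label{thm-dv}
We have $\gamma_k>0$ for every $k$. Furthermore, replacing a clean $5$-tube in a plane triangle-free graph by a clean $4$-tube with the same end rings and the same interface pairs removes three vertices and preserves the excess.
\end{theorem}

The second claim can be used to show that $1/\gamma_k=O(k)$, but the factor obtained in this way is proportional to the unknown number $1/\gamma_5$. For $k=1$, that is, for graphs of girth at least five, an inequality of Kr\"uger~\cite{kruger} and Euler's formula give $\gamma_1\ge1/35$. We are not aware of any work determining how $\gamma_k$ depends on $k$. Our main result determines $1/\gamma_k$ up to an additive constant.

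\begin{theorem}\label{thm-main}
There exists a constant $c$ such that for every $k\ge2$,
$$\frac1{9k+c}\le\gamma_k\le\frac1{9k+2}.$$
Moreover, the sequence $1/\gamma_k-9k$ is non-increasing for $k\ge5$.
\end{theorem}

In particular, $1/\gamma_k-9k$ converges to a limit that is at least $2$. We do not determine this limit. The constant $c$ is inherited from $\gamma_5$ and is not explicit, so we obtain no new lower bound on $\gamma_k$ for $k\le5$. The coefficient $9$ comes from the following exact result.

\begin{theorem}\label{thm-tubes}
A non-null plane triangle-free graph of excess $a$ contains at most $3a-2$ maximal clean tubes of length at least five. This bound is attained for every $a\ge1$.
\end{theorem}

Together with Theorem~\ref{thm-dv}, this shows that each plane triangle-free graph of excess $a$ arises from a graph with at most $a/\gamma_5$ vertices by lengthening at most $3a-2$ tubes. The structural description in~\cite{dv} allows up to $a/(4\gamma_5)$ tubes.

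To count the tubes, we cut each of them in the middle and close each end by two triangles. This leads to a question about planar graphs that do contain triangles.

\begin{theorem}\label{thm-tri}
Let $G$ be a planar graph with $t$ triangles. If $a(G)\le-2$, then $t\ge2-3a(G)$; equivalently, $\alpha(G)\ge |G|/3-(t-2)/9$.
\end{theorem}

For instance, a planar graph $G$ with at most seven triangles has an independent set of size at least $(|G|-1)/3$. The square antiprism, with eight vertices, eight triangles and independence number two, shows that seven cannot be replaced by eight.

The proof of Theorem~\ref{thm-tri} combines discharging with a potential argument in the spirit of Kostochka and Yancey~\cite{ky}. Our basic reductions for vertices of degree three are those of~\cite{dmmp}, and passing to critical subgraphs is a standard device, used for example in~\cite{kruger}. The new point is that the reductions are allowed to create triangles. A new separating triangle is paid for by the components it separates in a critical subgraph.

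Section~\ref{sec-prelim} collects the tools, and Theorem~\ref{thm-tri} is proved in Section~\ref{sec-tri}. We count the tubes in Section~\ref{sec-tubes}. Section~\ref{sec-main} contains the extremal construction and the proof of Theorem~\ref{thm-main}.

\section{Preliminary results}\label{sec-prelim}

All graphs are simple, and plane graphs are drawn on the sphere. A \emph{$k$-face} is a face that is an open disc bounded by a $k$-cycle, and $|f|$ is the length of the boundary of a face $f$. To \emph{cap} a pair of vertices means to join them by a path of length three with two new inner vertices. We use three known results.

\begin{theorem}[Steinberg and Tovey~\cite{st}, Dvo\v{r}\'ak et al.~\cite{dmmp}]\label{thm-one}
Every non-null triangle-free planar graph has excess at least one. Equality holds exactly for $K_2$, for $C_5$, and for the graphs obtained from $T'_k$, where $k\ge1$, by capping both interface pairs.
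\end{theorem}

\begin{theorem}[Gr\"unbaum~\cite{grunbaum}, Aksenov~\cite{aksenov}]\label{thm-ga}
Planar graphs with at most three triangles are $3$-colourable.
\end{theorem}

\begin{theorem}[Borodin~\cite{borodin}, Erd\H{o}s et al.~\cite{ert}]\label{thm-deg}
Let each vertex $v$ of a $2$-connected graph $H$ have a list of at least $\deg v$ colours. If $H$ cannot be coloured from these lists, then $H$ is complete or an odd cycle, and all lists are equal and have size exactly the degree.
\end{theorem}

Let $t(G)$ be the number of triangles of $G$, and let $t(v)$ be the number of those containing a vertex $v$. The \emph{potential} of $G$ is
$$p(G)=3a(G)+t(G).$$
A graph is \emph{tight} if it has excess $-1$ and exactly four triangles. Graphs of negative excess are not $3$-colourable, and so Theorems~\ref{thm-one} and~\ref{thm-ga} give the following.

\begin{observation}\label{obs-pot}
If $H$ is a non-null planar graph with $a(H)\ge-1$, then $p(H)\ge1$. If equality holds, then $H$ is tight or $a(H)=0$.
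\end{observation}

A graph is \emph{critical} if the deletion of any edge increases its independence number. A \emph{core} of a graph $G$ is a critical spanning subgraph $H$ with $\alpha(H)=\alpha(G)$; clearly every graph has one. A maximum independent set of $G$ is also maximum in $H$. Hence $\alpha(G[A])=\alpha(H[A])$ whenever $A$ is a union of components of $H$. The next lemma is classical, see~\cite[Chapter~13]{berge}.

\begin{lemma}\label{lemma-crit}
If $H$ is a connected critical graph, then $\alpha(H)<\alpha(H[A])+\alpha(H-A)$ for every non-empty $A\subsetneq V(H)$, and $H$ has no clique cutset. In particular, each triangle of a critical plane graph bounds a face of its component.
\end{lemma}
\begin{proof}
For the inequality, delete an edge leaving $A$. Suppose that a clique $Q$ separates non-empty sets $A$ and $B$, where $A\cup B=V(H)\setminus Q$. Write $\alpha(X)$ for $\alpha(H[X])$. If adding some $x\in Q$ increases both $\alpha(A)$ and $\alpha(B)$, then $\alpha(H)\ge\alpha(A)+\alpha(B)+1\ge\alpha(A)+\alpha(B\cup Q)$. Otherwise $Q$ has a partition $Q_A\cup Q_B$ with $\alpha(A\cup Q_A)+\alpha(B\cup Q_B)=\alpha(A)+\alpha(B)\le\alpha(H)$. Both cases contradict the inequality.
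\end{proof}

Finally, suppose that a vertex $w$ has exactly two neighbours and that they are non-adjacent. To \emph{fold} $w$ is to contract both its edges and suppress parallel edges. An independent set of the resulting graph yields a larger one in the original graph: replace the contracted vertex by the two neighbours of $w$ if it is present, and add $w$ otherwise. Thus folding decreases the excess by at least one.

\section{Graphs with few triangles}\label{sec-tri}

This section proves Theorem~\ref{thm-tri}. Suppose that it is false. Throughout the section, $G$ is a plane graph with $a(G)\le-2$ and $p(G)\le1$, chosen with $|G|$ minimum and, subject to that, with $|E(G)|$ minimum. By Observation~\ref{obs-pot},
\begin{itemize}
\item[($\star$)] \emph{every non-null planar graph $H$ with $|H|<|G|$ satisfies $p(H)\ge1$, and if $p(H)=1$, then $H$ is tight or $a(H)=0$.}
\end{itemize}
The potential is additive over components, so $G$ is connected. Also, $G$ is critical and $|G|\ge5$. By Lemma~\ref{lemma-crit}, $G$ is $2$-connected, its faces are bounded by induced cycles, and all its triangles bound faces. In particular, $G$ does not contain $K_4$.

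Our reductions delete or split a few vertices and then fold one or two vertices. We first bound the cost of the folding. Let $\Gs$ be a plane graph. A set $W$ of one or two of its vertices is \emph{foldable} if these vertices have degree two, lie in no triangles, have disjoint closed neighbourhoods, and are incident with a common face.

The two edges at $w\in W$ divide a small disc around $w$ into two \emph{sides}. If $|W|=2$, we fix a common face, choose one side of each vertex of $W$ in this face, and call these two sides \emph{inner}. All other sides are \emph{outer}, so there are always exactly two outer sides. An outer side is \emph{long} if it is not contained in a $5$-face of $\Gs$. A set $\Sigma$ of long sides is \emph{admissible} unless $|W|=|\Sigma|=2$ and some $7$-cycle through both vertices of $W$ bounds an open disc containing both outer sides and no vertex.

\begin{lemma}\label{lemma-fold}
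Let $W$ be a foldable set in a plane graph $\Gs$, and let $\Sigma$ be an admissible set of long sides. If $a(\Gs)\le-1$ and $|\Gs|-2|W|<|G|$, then
$$p(\Gs)\ge2|W|+|\Sigma|.$$
If equality holds, then $\Gs$ has a cycle $C$ through a vertex of $W$, of length five if $|W|=1$, that bounds an open disc $\Lambda$ with the following properties.
\begin{itemize}
\item The disc $\Lambda$ contains a side belonging to $\Sigma$. In particular, $\Sigma\neq\emptyset$.
\item The set $A$ of vertices of $\Gs$ in $\Lambda$ induces a tight graph, and it contains no vertex of $W$ and no neighbour of one.
\item No triangle of $\Gs$ has exactly two vertices in $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G'$ be obtained by folding the vertices of $W$, so that $|G'|<|G|$ and $a(G')\le a(\Gs)-|W|$. Let $H$ be a core of $G'$. Let $H^\star$ be the spanning subgraph of $\Gs$ formed by the edges of $H$ and the edges incident with $W$. The components and faces of $H^\star$ correspond to those of $H$. Let $m\le|W|$ be the number of components of $H^\star$ that meet $W$.

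A triangle of $H$ is \emph{new} if its vertex set is not the image of a triangle of $\Gs$. A new triangle arises from a cycle $C$ of $H^\star$ that is either a $5$-cycle through one vertex of $W$ or a $7$-cycle through two. In the former case $C$ is induced in $\Gs$, as a chord would give a triangle with the same image. By Lemma~\ref{lemma-crit}, $C$ bounds a face $\Lambda$ of its component of $H^\star$. The disc $\Lambda$ contains one side of each vertex of $W\cap V(C)$, and we \emph{assign} the triangle to these sides. No side is assigned two triangles.

If $|W|=2$ and $m=1$, then the inner sides lie in the same face of their component. Hence, in all cases, at most $m+|W|-2$ triangles are assigned to inner sides. At most $2-|\Sigma|$ triangles are assigned to outer sides not in $\Sigma$. Let $r$ be the number of the remaining new triangles, which are assigned only to sides in $\Sigma$. Let $\Lambda_1,\ldots,\Lambda_r$ be their discs, and let $A_i$ be the set of vertices of $\Gs$ in $\Lambda_i$. Since the sides in $\Sigma$ are long and $\Sigma$ is admissible, each $A_i$ is non-empty.

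We claim that $\Lambda_i$ avoids the components of $H^\star$ that meet $W$. This is clear for the component containing its boundary. If $m=2$, then the face of $\Gs$ containing the inner sides lies outside $\Lambda_i$. Hence so does the other vertex of $W$, and with it its component. It follows that $A_1,\ldots,A_r$ are pairwise disjoint, and that each of them is a union of components of $H$.

Divide the other components of $H$ into $m$ non-null graphs $H_1,\ldots,H_m$, and let $H_{m+i}=\Gs[A_i]$ for $1\le i\le r$. As $H$ is a core, $a(G')=\sum_{j}a(H_j)$. Let $b$ be the number of triangles of $\Gs$ with exactly two vertices in one of the sets $A_i$. There are at most $m+r+|W|-|\Sigma|$ new triangles, and thus
$$t(\Gs)\ge b+\sum_{j=1}^{m+r}t(H_j)-(m+r+|W|-|\Sigma|).$$
Since $a(\Gs)\ge a(G')+|W|$, we get
$$p(\Gs)\ge2|W|+|\Sigma|+b+\sum_{j=1}^{m+r}\bigl(p(H_j)-1\bigr).$$
By ($\star$), this proves the inequality. If equality holds, then $b=0$ and each $H_j$ is tight or has excess zero. These excesses sum to $a(G')\le-1-|W|\le-1-m$. Hence at least $m+1$ of the graphs $H_j$ are tight, and one of them is $\Gs[A_i]$ for some $i$.
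\end{proof}

\begin{lemma}\label{lemma-three}
The graph $G$ has minimum degree at least three. All faces incident with a vertex of degree three have length at least five, and no two vertices of degree three have a common neighbour.
\end{lemma}
\begin{proof}
A vertex of degree two is not in a triangle, as $G$ has no clique cutset. So it forms a foldable set in $G$, and Lemma~\ref{lemma-fold} gives $p(G)\ge2$, a contradiction.

Suppose that a vertex $v$ of degree three is incident with a face of length at most four. Choose a non-triangular face $f$ incident with $v$: a $4$-face if possible, and failing that, a face of length at least six if possible. Let $u$ be the neighbour of $v$ not incident with $f$. Every triangle containing $v$ contains $u$. The set $W=\{v\}$ is foldable in $\Gs=G-u$, and we have $a(\Gs)\le-1$ and $p(\Gs)\le4-t(u)$. One side of $v$ lies in $f$. The other lies in the face $g$ of $\Gs$ containing $u$, whose length is the sum of $|h|-2$ over the faces $h$ of $G$ incident with $u$.

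Let $\Sigma$ be the set of all long sides. We claim that $t(u)+|\Sigma|\ge2$. If $t(u)=0$, then $|f|=4$ and $|g|\ge6$, so both sides are long. If $t(u)=1$, then either $|f|\neq5$, or the faces at $v$ have lengths $3$, $5$, $5$ and $|g|\ge1+3+2$. So some side is long, and the claim follows.

Therefore equality holds in Lemma~\ref{lemma-fold}, and $t(u)+|\Sigma|=2$. Let $C$, $\Lambda$ and $A$ be as in that lemma. Suppose that a triangle of $G$ has exactly two vertices in $A$. Its third vertex is $u$, so $u\in\Lambda$ and $t(u)=1$, and the only long side is the one in $g$. Then $|f|=5$, and the unique triangle containing $u$ also contains $v\notin A$. This is a contradiction, so there is no such triangle.

Let $J$ be a maximum independent set of $G-A$, and let $S$ consist of the vertices of $J$ with a neighbour in $A$. Then $S\subseteq(V(C)\setminus\{v\})\cup\{u\}$, so $|S|\le3$. By Lemma~\ref{lemma-crit}, every maximum independent set of $G[A]$ contains a neighbour of a vertex of $S$. All vertices of $S$ are incident with the face of $G[A\cup S]$ containing $v$. Identify them within this face to a single vertex $s$ and suppress parallel edges. The resulting plane graph has the same independence number as $G[A]$, and hence excess $-2$. The edges coming from one vertex of $S$ form an interval in the cyclic order around $s$.

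Consider a core of this graph and one of its triangles containing $s$. By Lemma~\ref{lemma-crit}, the two edges of the triangle at $s$ are consecutive in the core. They come from different vertices of $S$, since no triangle of $G$ has exactly two vertices in $A$. So there are at most $|S|\le3$ such triangles. The core thus has excess $-2$ and at most seven triangles, contradicting ($\star$).

Finally, let $v_1$ and $v_2$ be vertices of degree three with a common neighbour $u$. They are non-adjacent, as they lie in no triangles. If they have another common neighbour, delete them together with all their neighbours. This removes at most six vertices and decreases the independence number by at least two, so it gives a smaller counterexample. Otherwise $\{v_1,v_2\}$ is foldable in $G-u$, and Lemma~\ref{lemma-fold} with $\Sigma=\emptyset$ gives $p(G-u)\ge5$. However, $p(G-u)\le p(G)+3\le4$.
\end{proof}

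In a connected plane graph, give each vertex $v$ the \emph{charge} $\deg v-4$ and each face $f$ the charge $|f|-4$. The charges sum to $-8$ by Euler's formula. Our first discharging rule is the following.
\begin{itemize}
\item[(R1)] Each face sends $1/3$ to each incident vertex of degree three.
\end{itemize}
By Lemma~\ref{lemma-three}, a face $f$ of $G$ is incident with at most $|f|/2$ vertices of degree three, and with none if $|f|\le4$. So after (R1), all vertices and $4$-faces of $G$ have non-negative charge, and all longer faces have positive charge. Only the triangles are negative, and thus $t(G)\ge8$. Since $p(G)\le1$, we conclude that
\begin{equation}\label{eq-three}
a(G)\le-3.
\end{equation}
A similar count rules out the equality case of Lemma~\ref{lemma-fold} in the remaining reductions.

\begin{lemma}\label{lemma-pocket}
There is no set $A\subset V(G)$ such that $G[A]$ is tight and all other vertices of $G$ lie in one face of $G[A]$.
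\end{lemma}
\begin{proof}
Suppose that there is, and regard this face as the outer one. For a cycle $K$ of $G[A]$, let $G_K\subseteq G[A]$ be the subgraph drawn in the closed disc bounded by $K$. Choose $K$ so that $G_K$ is not $3$-colourable and the disc is minimal. Such a cycle exists: take the outer cycle of a minimal non-$3$-colourable subgraph of $G[A]$. By the choice of $K$, every minimal non-$3$-colourable subgraph of $G_K$ has outer cycle $K$. Hence $G_K-V(K)$ is $3$-colourable, and the vertices of $K$ have degree at least three in $G_K$.

Consider the charges in $G_K$, and apply (R1) only to the vertices not on $K$. The outer face and the vertices of $K$ have total charge at least $-4$, and so do the inner triangular faces. All other charges are non-negative, and those of inner faces of length at least five are positive. As the sum is $-8$, all vertices of $K$ have degree three in $G_K$ and all inner faces have length at most four.

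Take a $3$-colouring of $G_K-V(K)$. It does not extend to $G_K$, and $G$ contains no $K_4$. By Theorem~\ref{thm-deg}, $K$ is an induced odd cycle of $G_K$, and the inner neighbours of its vertices all have the same colour. The inner neighbours of two consecutive vertices of $K$ are equal or adjacent, since inner faces have length at most four. So they are all equal, and $G_K$ contains an odd wheel. This wheel has at most four triangles, and thus it is $K_4$, a contradiction.
\end{proof}

\begin{corollary}\label{cor-reduce}
Let $v$ be a vertex of $G$, and suppose that either
\begin{itemize}
\item $\Gs$ is obtained from $G$ by deleting $j\le2$ neighbours of $v$, and $W$ is a foldable set in $\Gs$ containing $v$; or
\item $\deg v=4$, the graph $\Gs$ is obtained by splitting $v$ into two non-adjacent vertices each incident with two consecutive edges of $v$, these two vertices form a foldable set $W$, and $j=2$.
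\end{itemize}
If $\Sigma$ is an admissible set of long sides and $q=t(G)-t(\Gs)$, then
$$q+|\Sigma|\le3j-2|W|.$$
\end{corollary}
\begin{proof}
The splitting adds one vertex and increases the independence number by at most one. So $a(\Gs)\le a(G)+j$ in both cases. Hence $a(\Gs)\le-1$ by \eqref{eq-three}, and $p(\Gs)\le1+3j-q$.

Suppose that equality holds in Lemma~\ref{lemma-fold}. All vertices of $\Gs-A$ lie outside $\Lambda$, and thus in one face of $\Gs[A]=G[A]$. This face contains $v$, and hence also the deleted neighbours of $v$. This contradicts Lemma~\ref{lemma-pocket}. Therefore $p(\Gs)\ge2|W|+|\Sigma|+1$.
\end{proof}

\begin{lemma}\label{lemma-near}
The following claims hold.
\begin{itemize}
\item[(a)] Every vertex of $G$ lies in at most two triangles.
\item[(b)] If $X$ consists of at most two vertices of degree at least four, then no $5$-face of $G-X$ contains a vertex of $X$.
\item[(c)] If $t(u)\ge1$, then $u$ and all its neighbours have degree at least four.
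\end{itemize}
\end{lemma}
\begin{proof}
If $t(v)\ge3$, then $G-v$ is a smaller counterexample by \eqref{eq-three}. This proves (a).

Suppose that a $5$-face of $G-X$ contains exactly $j\ge1$ vertices of $X$. By Euler's formula, it contains at least $2j+2$ faces of $G$, and the sum of $|h|-2$ over these faces $h$ is $2j+3$. By (a), at most $2j$ of them are triangles, so the sum is at least $2j+4$. This contradiction proves (b).

In (c), we have $\deg u\ge4$ by Lemma~\ref{lemma-three}. If $u$ has a neighbour $v$ of degree three, apply Corollary~\ref{cor-reduce} to $G-u$ and $W=\{v\}$. We have $q\ge1$, and one side of $v$ is long by (b). This gives $2\le1$.
\end{proof}

\begin{lemma}\label{lemma-four}
Let $v$ be a vertex of degree four with $t(v)\ge1$. Let $v_1,\ldots,v_4$ be its neighbours in cyclic order, and let $f_i$ be the face between $vv_i$ and $vv_{i+1}$, with indices modulo four.
\begin{itemize}
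\item[(a)] We have $t(v_1)+t(v_3)\le2$.
\item[(b)] If $|f_3|\notin\{3,5\}$, then at most two triangles meet $\{v_1,v_2\}$.
\item[(c)] If $f_1$ is a triangle and $f_2$ and $f_4$ are not, then $f_2$ or $f_4$ is a $5$-face. If $f_3$ is a triangle as well, then both are $5$-faces.
\end{itemize}
\end{lemma}
\begin{proof}
Since all triangles bound faces, $v_1v_3$ and $v_2v_4$ are not edges, and $v_iv_{i+1}$ is an edge only if $|f_i|=3$. For (a) delete $v_1$ and $v_3$, and for (b) delete $v_1$ and $v_2$. In both cases $\{v\}$ is foldable, and both sides of $v$ are long by Lemma~\ref{lemma-near}(b) and (c). Corollary~\ref{cor-reduce} shows that at most two triangles were destroyed.

For (c), split $v$ into a vertex $w$ adjacent to $v_2$ and $v_3$ and a vertex $w'$ adjacent to $v_4$ and $v_1$. The set $\{w,w'\}$ is foldable. We take the inner sides in the face arising from $f_1$ and $f_3$, so that the outer sides lie in $f_2$ and $f_4$. By Corollary~\ref{cor-reduce}, $t(v)+|\Sigma|\le2$ for every admissible $\Sigma$. This proves the claim when $f_3$ is a triangle.

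Otherwise, it suffices to check that if both outer sides are long, then they form an admissible set. The only edge between $\{v_2,v_3\}$ and $\{v_4,v_1\}$ is $v_1v_2$, so a $7$-cycle through $w$ and $w'$ has the form $v_1v_2wv_3rv_4w'$. All edges at $v_1$ except $v_1v_2$ and $v_1w'$ are drawn in the disc bounded by this cycle that contains the outer sides. If the disc contains no vertex, then $v_1r$ is the only possible such edge. Then $\deg v_1\le3$, contrary to Lemma~\ref{lemma-near}(c).
\end{proof}

We call a vertex of degree four lying in two edge-disjoint triangles a \emph{bowtie}. By Lemma~\ref{lemma-four}(a), each neighbour of a bowtie lies in exactly one triangle.

\begin{proof}[Proof of Theorem~\ref{thm-tri}]
Call an edge \emph{heavy} if it lies in a triangle. A heavy edge of a $5$-face $f$ is \emph{isolated} if neither of the two adjacent edges of $f$ is heavy. In addition to (R1), we use the following rules.
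\begin{itemize}
\item[(R2)] A vertex $v$ of degree at least five sends $1/t(v)$ to each incident triangle.
\item[(R3)] Let $f$ be a $5$-face with exactly $m$ heavy edges, and let $e$ be one of them. The face $f$ sends to the triangle containing $e$ the first applicable amount from this list:
\begin{itemize}
\item $1$, if $m=1$ and $f$ is incident with no vertex of degree three;
\item $1/2$, if $m\le2$ or $e$ is isolated;
\item $1/4$, if $m\le4$;
\item nothing.
\end{itemize}
\end{itemize}
All vertices end with non-negative charge. Consider a $5$-face with a heavy edge. If it is incident with a vertex of degree three, then by Lemma~\ref{lemma-near}(c) there is only one such vertex and $m=1$, so the face sends $5/6$. Otherwise it sends at most $1$, since at most one edge is isolated when $m=3$ and none is when $m=4$. So all non-triangular faces end with non-negative charge.

By Lemma~\ref{lemma-near}(a), each triangle shares an edge with at most one other triangle. We show that a triangle sharing no edge receives at least $1$, and that two triangles sharing an edge together receive at least $2$. This contradicts the total charge being $-8$. We write $f_{xy}$ for the non-triangular face incident with a heavy edge $xy$, when there is one.

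\medskip
\noindent\emph{A triangle $wxy$ sharing no edge with another triangle.}
By (R2), we can assume that each of its vertices lying in no other triangle has degree four. If two of its vertices lie in two triangles, then neither is a bowtie. So both have degree at least five, and each sends $1/2$. Hence we can assume that $t(x)=t(y)=1$ and $\deg x=\deg y=4$.

If $t(w)=1$, then by Lemma~\ref{lemma-four}(c), at least two edges of the triangle are incident with $5$-faces. These edges are isolated, so the triangle receives at least $1/2$ across each of them.

Suppose that $t(w)=2$. If $f_{xy}$ is a $5$-face, then it sends at least $1/2$, as $xy$ is isolated. Each of $f_{xw}$ and $f_{yw}$ has an edge that is not heavy, so it sends at least $1/4$ if it is a $5$-face. By Lemma~\ref{lemma-four}(c), both are $5$-faces when $f_{xy}$ is not. So the triangle receives at least $1/2$ from faces, and we are done if $\deg w\ge5$.

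Otherwise $w$ is a bowtie, and $f_{xw}$ and $f_{yw}$ are $5$-faces by Lemma~\ref{lemma-four}(c). We are done if $f_{xy}$ is also a $5$-face, so suppose that it is not. Write $f_{xw}=x'xww's$. Lemma~\ref{lemma-four}(b) applied at $x$ gives $t(x')=0$. Moreover $t(w')=1$, so $w's$ is not heavy. Thus $f_{xw}$ has only two heavy edges and sends $1/2$. The same holds for $f_{yw}$.

\medskip
\noindent\emph{Two triangles $v_1v_2x$ and $v_1v_2y$.}
Let $r(x)$ be the total amount sent to the triangle $v_1v_2x$ by $x$ and across the edges $xv_1$ and $xv_2$, and define $r(y)$ similarly. The claims below about $x$ apply equally to $y$.

Since $\deg v_i\ge4$, the edge of $f_{xv_i}$ at $v_i$ other than $xv_i$ is not heavy. So if $f_{xv_i}$ is a $5$-face, then it sends at least $1/4$ across $xv_i$, and at least $1/2$ if $t(x)=1$. If $\deg x=4$, then by Lemma~\ref{lemma-four}(a) the neighbours of $x$ other than $v_1$ and $v_2$ lie in no triangles. In this case $t(x)=1$, and $f_{xv_1}$ or $f_{xv_2}$ is a $5$-face by Lemma~\ref{lemma-four}(c). Thus $r(x)\ge1/2$ in all cases, and we are done if $v_1$ or $v_2$ has degree at least five. So assume that both have degree four.

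We claim that if $\deg x=4$ and $f_{xv_i}$ is a $5$-face, then it sends $1$. Say $i=1$ and $f_{xv_1}=uv_1xx's$. We have $t(u)=t(x')=0$ by Lemma~\ref{lemma-four}(a), so $xv_1$ is the only heavy edge of this face. By Lemma~\ref{lemma-near}(c), only $s$ can have degree three. Suppose that it does. Then neither $s$ nor any of its neighbours lies in a triangle, and thus $W=\{v_1,s\}$ is foldable in $G-\{u,v_2\}$. We take the inner sides in the face containing $u$. The outer side of $v_1$ lies in the face containing $v_2$, and it is long by Lemma~\ref{lemma-near}(b). Two triangles were destroyed, so Corollary~\ref{cor-reduce} gives $3\le2$. This proves the claim.

It follows that $r(x)\ge1$ whenever $t(x)=1$, and we are done if $t(x)=t(y)=1$. Suppose that $t(x)=2$, and hence $\deg x\ge5$. Three triangles meet $\{x,v_2\}$, so Lemma~\ref{lemma-four}(b) applied at $v_1$ shows that $f_{yv_1}$ is a $5$-face. By symmetry, so is $f_{yv_2}$. If $t(y)=1$, then $r(y)\ge1+1/2+1/2$ when $\deg y\ge5$, and $r(y)=1+1$ when $\deg y=4$. If $t(y)=2$, then $f_{xv_1}$ and $f_{xv_2}$ are $5$-faces as well, and both $r(x)$ and $r(y)$ are at least $1/2+1/4+1/4$. This finishes the proof.
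\end{proof}

\section{Thomas-Walls tubes}\label{sec-tubes}

Let us first describe how the clean tubes of a plane triangle-free graph can overlap. We call a clean $2$-tube a \emph{link}. The two $5$-faces of a link share an edge and the vertex opposite to this edge. Let $f$ be one of these faces and let $e$ be any other edge of $f$. Then $e$ lies on a ring of the link, and this ring separates the other face incident with $e$ from the vertex of $f$ opposite to $e$. Hence each $5$-face belongs to at most one link. In particular, a $4$-cycle is a ring of at most one link on each of its two sides.

A link is attached to each of its rings at a pair of opposite vertices. Two links are \emph{consecutive} if they lie on different sides of a common ring and are attached to it at different pairs. The clean tubes of length at least two are exactly the unions of sequences of consecutive links. Therefore each link belongs to a unique maximal clean tube, and distinct maximal clean tubes have no $5$-face in common.

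The next lemma allows us to cut a graph along a ring.

\begin{lemma}\label{lemma-cut}
Let $C=xyx'y'$ be a $4$-cycle in a plane triangle-free graph $G$, and let $A_1$ and $A_2$ be the sets of vertices on its two sides. Suppose that $y$ and $y'$ have no neighbours in $A_1$, and that $x$ and $x'$ have no neighbours in $A_2$. Let $G_1$ be obtained from $G-A_2$ by capping $\{y,y'\}$, and let $G_2$ be obtained from $G-A_1$ by capping $\{x,x'\}$. Then
$$a(G)-1\le\bigl(a(G_1)-1\bigr)+\bigl(a(G_2)-1\bigr).$$
Equality holds if $C$ is the middle ring of a clean $5$-tube.
\end{lemma}
\begin{proof}
Write $\alpha(X)$ for $\alpha(G[X])$. Let $s_i=\alpha(A_i)$, and let
$$g_1=\alpha(A_1\cup\{x,x'\})-s_1,\qquad g_2=\alpha(A_2\cup\{y,y'\})-s_2.$$
An independent set avoids $\{x,x'\}$ or $\{y,y'\}$. Hence $\alpha(G)=s_1+s_2+\max(g_1,g_2)$, and similarly $\alpha(G_i)=s_i+1+\max(g_i,1)$. As $|G_1|+|G_2|=|G|+8$, the right side of the claimed inequality exceeds the left side by
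$$3\bigl(\max(g_1,1)+\max(g_2,1)-1-\max(g_1,g_2)\bigr).$$
This number is non-negative, and it is zero if $g_1=1$.

Suppose that $C$ is the middle ring of a clean $5$-tube. By symmetry, the next ring on the side of $A_1$ is $xwzw'$, where $z$ is adjacent to $x'$. The vertices $x$, $x'$ and $z$ are incident only with $5$-faces of the tube, so they have no neighbours in $A'=A_1\setminus\{w,z,w'\}$. Let $s'=\alpha(A')$ and $g'=\alpha(A'\cup\{w,w'\})-s'$. Distinguishing whether an independent set meets $\{w,w'\}$, we obtain $s_1=s'+\max(1,g')$ and $s_1+g_1=s'+\max(2,g'+1)$. Thus $g_1=1$.
\end{proof}

We can now prove the upper bound in Theorem~\ref{thm-tubes}.

\begin{lemma}\label{lemma-count}
If a non-null plane triangle-free graph $G$ has exactly $m$ maximal clean tubes of length at least five, then $m\le3a(G)-2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm-one}, we can assume that $m\ge1$. In each of the $m$ tubes, choose the middle ring of a clean $5$-tube. The vertices of this ring are incident only with $5$-faces of its own tube, so the ring is disjoint from the other $m-1$ tubes. The chosen rings divide the sphere into $m+1$ regions. If $d_R$ is the number of chosen rings on the boundary of a region $R$, then $\sum_R(d_R-1)=m-1$.

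Let $B_R$ be obtained from the subgraph of $G$ drawn in the closure of $R$ by capping, on each boundary ring, the pair of opposite vertices with no neighbours in $R$. This is a plane triangle-free graph, and repeated use of Lemma~\ref{lemma-cut} gives
$$a(G)-1=\sum_R\bigl(a(B_R)-1\bigr).$$
So it suffices to prove that $d_R\le3a(B_R)-2$ for every region $R$. Write $B=B_R$ and $d=d_R$.

Suppose that $a(B)=1$ and $d\ge2$. By Theorem~\ref{thm-one}, $B$ is a reduced Thomas-Walls graph with both interface pairs capped. Only two edges of this graph have both ends of degree two, so $d=2$ and its caps are the ones that we added. Hence the closure of $R$ contains a clean tube of $G$ whose end rings are the two boundary rings of $R$. This tube shares a link with two distinct maximal clean tubes, which is impossible. Thus $d=1$ when $a(B)=1$, as required.

Suppose now that $a(B)\ge2$. Let $B_0$ be the planar graph obtained by replacing each of the $d$ caps by an edge. Each independent set of $B_0$ can be extended by an inner vertex of every cap, and so $a(B_0)\le a(B)-d$. The ends of a new edge have no other neighbours than the two remaining vertices of their ring, so $t(B_0)=2d$. If $a(B_0)\ge-1$, then $d\le a(B)+1\le3a(B)-2$. Otherwise Theorem~\ref{thm-tri} gives
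$$2\le3a(B_0)+2d\le3a(B)-d.\qedhere$$
\end{proof}

\section{The optimal constant}\label{sec-main}

It remains to construct graphs with many tubes. We glue them from tubes and antiprisms along pairs of vertices, much as in the Ore compositions used by Borodin et al.~\cite{bdkly}.

Let $Q$ be the square antiprism. Its vertex set is $\mathbb{Z}_8$, and the neighbours of $i$ in its plane drawing are $i-2$, $i-1$, $i+1$, $i+2$ in cyclic order. We have $\alpha(Q)=2$. For each $i\in\{0,1,4,5\}$, split $i$ into a vertex $i'$ incident with the edges leading to $i\pm1$ and a vertex $i''$ incident with the edges leading to $i\pm2$. We call the resulting graph the \emph{junction}, and the four pairs $\{i',i''\}$ its \emph{ports}. The junction is the union of the three cycles
$$0'\,1'\,2\,3\,4'\,5'\,6\,7,\qquad 0''\,2\,4''\,6,\qquad 1''\,3\,5''\,7.$$
It is bipartite, and its only $4$-cycles are the last two of these cycles, which we call its \emph{squares}. The two vertices of each port are at distance three.

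\begin{lemma}\label{lemma-example}
For all integers $k\ge2$ and $a\ge1$, there exists a plane triangle-free graph $G$ with $(9k+2)a-6k$ vertices and excess at most $a$ that has no subgraph isomorphic to $T'_k$. If $k\ge3$, then $G$ has exactly $3a-2$ maximal clean tubes of length $k-1$.
\end{lemma}
\begin{proof}
Take a tree with $a-1$ vertices of degree four and $2a$ leaves; it has $3a-2$ edges. Take a junction for each vertex of degree four and a copy of $T'_{k-1}$ for each edge, with one interface pair for each end of the edge. At a vertex of degree four, identify the four interface pairs with the four ports. At a leaf, cap the interface pair. The resulting graph $G$ has
$$(3a-2)(3k-2)+4(a-1)+4a=(9k+2)a-6k$$
vertices. The junction and $T'_{k-1}$ remain planar when their ports and interface pairs are joined by edges. So $G$ has a plane drawing, and we can choose it so that all the copies of $T'_{k-1}$ are clean tubes.

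A cycle using both sides of a port or of a capped pair has length at least five. Hence $G$ is triangle-free, and its only $4$-cycles are the rings of the copies and the squares. Consecutive rings of a reduced Thomas-Walls graph share a vertex, and their vertices opposite to it are adjacent. In $G$, distinct squares are disjoint, and so are rings of distinct copies. If a square meets a ring, then the common vertex is some $i''$, and the opposite vertices $(i+4)''$ and $i'$ are non-adjacent. So each subgraph isomorphic to $T'_j$ with $j\ge2$ lies in one of the copies. This proves all the claims except the one on the excess.

Apply Lemma~\ref{lemma-cut} to all rings of all the copies in turn. Each resulting piece that contains no junction is $T'_1$ or $T'_2$ with both interface pairs capped, and thus has excess one. Each of the other $a-1$ pieces consists of a junction and, for each port, a path on four vertices whose ends are adjacent to both vertices of the port. Such a piece has $28$ vertices.

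Let $I$ be an independent set in such a piece. Among the six vertices of a port and its path, $I$ contains at most three, and it contains three only if it contains the whole port. The unsplit vertices in $I$, together with the vertices $i$ such that $i',i''\in I$, form an independent set of $Q$. Therefore $|I|\le4\cdot2+\alpha(Q)=10$, and the piece has excess at most two. Lemma~\ref{lemma-cut} now gives $a(G)-1\le a-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tubes}]
The bound is Lemma~\ref{lemma-count}. The graph from Lemma~\ref{lemma-example} with $k=6$ has $3a-2$ maximal clean $5$-tubes and excess at most $a$. By Lemma~\ref{lemma-count}, its excess is exactly $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By definition, $1/\gamma_k$ is the supremum of $|G|/a(G)$ over the non-null plane triangle-free graphs $G$ without a clean $k$-tube. Letting $a$ tend to infinity in Lemma~\ref{lemma-example} shows that $1/\gamma_k\ge9k+2$ for $k\ge2$.

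Let $k\ge5$, and let $G$ be a non-null plane triangle-free graph without a clean $(k+1)$-tube. All its clean $k$-tubes are maximal, so there are at most $3a(G)-2$ of them by Theorem~\ref{thm-tubes}. Shorten each of them by one, using the replacement from Theorem~\ref{thm-dv}, and let $G'$ be the resulting graph. Each $5$-face belongs to at most one link, and the replacement preserves the end rings and the interface pairs. So no other maximal tube changes, and $G'$ has no clean $k$-tube. Since $a(G')=a(G)$, we obtain
$$|G|\le|G'|+3\bigl(3a(G)-2\bigr)\le\Bigl(\frac1{\gamma_k}+9\Bigr)a(G).$$
Hence $1/\gamma_{k+1}\le1/\gamma_k+9$, which is the claimed monotonicity. It follows that $1/\gamma_k\le9(k-5)+1/\gamma_5$ for $k\ge5$. Clearly $\gamma_k\ge\gamma_5$ for $k\le5$. As $\gamma_5>0$ by Theorem~\ref{thm-dv}, the theorem holds with $c=1/\gamma_5$.
\end{proof}

\end{document}
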